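\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2.3cm,vmargin=2.36cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\fvs}{\mathrm{fvs}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Girth of a planar graph and the feedback vertex set:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vertex set that meets every cycle of a graph is called a feedback vertex set. Settling a conjecture of Dross, Montassier, and Pinlou, Chen, Li, and Wang proved in 2026 that a planar graph $G$ with girth at least $g$ and $b$ bridges has such a set of size at most $(e(G)-b)/g$. Their proof relies on the Edmonds--Johnson theorem on $T$-joins and on Frank's min-max theorem on ear decompositions. In this note, we give a self-contained proof that needs only one exchange argument and Euler's formula. The same argument recovers their theorem that the maximum frustration index of a planar graph is at least the size of its smallest feedback vertex set.
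\end{abstract}

\section{Introduction}

For a graph $G$ with $v(G)$ vertices and $e(G)$ edges, let $\fvs(G)$ be the smallest size of a \emph{feedback vertex set}, that is, of a vertex set meeting all cycles of $G$. Much of the work on this parameter for planar graphs was motivated by the conjecture of Albertson and Berman~\cite{AB1979} that $\fvs(G)\le \frac{v(G)}{2}$. Borodin's acyclic coloring theorem~\cite{B1979} gives $\fvs(G)\le\frac{3v(G)}{5}$, while counterexamples to the conjecture appeared in 2026; see~\cite{CGJ2026,J2026,M2026}.

For planar graphs of girth at least $g$, Dross, Montassier, and Pinlou~\cite{DMP2016} proved that $\fvs(G)\le\frac{4e(G)}{3g}$, and they expected the factor $\frac43$ to be unnecessary.

\begin{conjecture}[Dross, Montassier, and Pinlou~\cite{DMP2016}]\label{conj:dmp}
If $G$ is planar and has girth at least $g$, then $\fvs(G)\le \frac{e(G)}{g}$.
\end{conjecture}

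The case $g=4$ follows from a theorem of Alon, Mubayi, and Thomas~\cite{AMT2001}, and the case $g=5$ is due to Kelly and Liu~\cite{KL2017}. Recently, Chen, Li, and Wang~\cite{CLW2026} proved the whole conjecture in the following form.

\begin{theorem}[Chen, Li, and Wang~\cite{CLW2026}]\label{thm:main}
If a planar graph $G$ has girth at least $g$ and has $b$ bridges, then
$$\fvs(G)\le\left\lfloor\frac{e(G)-b}{g}\right\rfloor.$$
\end{theorem}

Equality holds for any disjoint union of cycles of length $g$.

The proof in~\cite{CLW2026} goes through signed graphs. For $\Sigma\subseteq E(G)$, the \emph{frustration index} $F(G,\Sigma)$ is the smallest size of the symmetric difference $\Sigma\,\Delta\,D$, where $D$ ranges over the edge cuts of $G$, including the empty one. Let $F_{\max}(G):=\max_\Sigma F(G,\Sigma)$.

\begin{theorem}[Chen, Li, and Wang~\cite{CLW2026}]\label{thm:frustration}
If $G$ is planar, then $\fvs(G)\le F_{\max}(G)$.
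\end{theorem}

To prove this, they express $F_{\max}(G)$ by $T$-joins of the dual graph and apply Frank's min-max theorem~\cite{F1993} to get an ear decomposition of the dual with few even ears. A lemma of Kir\'aly and Kisfaludi-Bak~\cite{KK2012} turns the decomposition into a feedback vertex set. They then obtain Theorem~\ref{thm:main} by bounding $F_{\max}(G)$ with the Edmonds--Johnson theorem~\cite{EJ1973}.

\medskip
In this note, we prove both theorems without these tools. A \emph{piece} of a graph $G$ is a set consisting of one edge or of two edges with a common end. A \emph{cover} of $G$ is a set of pieces, not necessarily disjoint, whose union contains an edge of every cycle. Let $p(G)$ be the number of pieces in a minimum cover. We call $G$ \emph{critical} if $p(G-x)<p(G)$ for every edge $x$. The \emph{cycle rank} of a graph $G$ with $c(G)$ components is $\beta(G):=e(G)-v(G)+c(G)$. Both theorems follow by counting faces from the next statement, which does not involve planarity.

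\begin{theorem}\label{thm:critical}
Every connected critical graph $G$ satisfies $2p(G)\le\beta(G)+1$.
\end{theorem}

Covers are not new. The feedback vertex set in~\cite{CLW2026} is also read off from single edges and pairs of adjacent edges. For connected $G$, a theorem of Xuong~\cite{X1979} identifies $\beta(G)-p(G)$ with the maximum genus of $G$, whose relation to feedback vertex sets of cubic graphs is known; see, for example,~\cite{RYZ2017}. Theorem~\ref{thm:critical} can also be deduced from Xuong's theorem together with Nebesk\'y's min-max formula for the maximum genus~\cite{N1981}, but we use neither result. Our proof is modeled on the standard proof of Gallai's lemma on matchings~\cite{G1963}, as presented in~\cite[Section~24.1]{S2003}, and its two extremal choices are borrowed from there. Our contribution is to adapt that argument to covers and to reduce Conjecture~\ref{conj:dmp} to critical graphs.

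\medskip
We close this section with some notation. An edge set \emph{meets} a cycle if it contains an edge of that cycle. For a set $\cR$ of pieces, $G-\cR$ is obtained from $G$ by deleting all edges of these pieces. An edge $x$ is a \emph{single} of a cover $\cP$ if $\{x\}\in\cP$.

\begin{observation}\label{obs:basic}
The following hold for every graph $G$.
\begin{enumerate}
\item[\rm (i)] $\fvs(G)\le p(G)$, and $p(G)$ is the sum of $p(H)$ over the components $H$ of $G$.
\item[\rm (ii)] Every edge set $X$ meeting all cycles of $G$ has a subset of exactly $\beta(G)$ edges that also meets all cycles of $G$. In particular, $|X|\ge\beta(G)$.
\end{enumerate}
\end{observation}

For (i), choose for each piece of a minimum cover a vertex incident with all its edges, and note that each piece and each cycle lies in one component. For (ii), extend $G-X$ to a maximal forest of $G$ and take the edges of $G$ outside it.

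We prove Theorem~\ref{thm:critical} in Section~\ref{sec:covers}, and we derive Theorems~\ref{thm:main} and~\ref{thm:frustration}, independently of each other, in Section~\ref{sec:faces}.

\section{The minimum covers and the cycle rank}\label{sec:covers}

We first note that a small cycle rank allows two pieces of a minimum cover to be shrunk.

\begin{lemma}\label{lem:shrink}
Let $\cQ$ be a minimum cover of $G$, and let $\cR\subseteq\cQ$ satisfy
$$\beta(G-\cR)\le 2|\cQ\setminus\cR|-2.$$
Then there are distinct pieces $Q_1,Q_2\in\cQ\setminus\cR$ and distinct edges $w_1\in Q_1$, $w_2\in Q_2$ such that replacing $Q_1,Q_2$ with $\{w_1\},\{w_2\}$ gives a minimum cover of $G$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:basic}(ii), the union of the pieces in $\cQ\setminus\cR$ contains a set $X$ of $\beta(G-\cR)$ edges meeting all cycles of $G-\cR$. Assign each edge of $X$ to one piece of $\cQ\setminus\cR$ containing it. Every piece of $\cQ\setminus\cR$ receives an edge, as otherwise it could be dropped from $\cQ$. Since $|X|\le2|\cQ\setminus\cR|-2$, two of these pieces receive exactly one edge each. Shrink these two pieces to the edges they received. The resulting family contains $\cR$ and its union contains $X$, so it is a cover, and it is no larger than $\cQ$.
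\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Suppose to the contrary that $\beta(G)\le 2p(G)-2$. By Lemma~\ref{lem:shrink} with $\cR=\emptyset$, some minimum cover has two singles. Choose a minimum cover $\cP$ and distinct singles $x,y$ of $\cP$ so that the distance between $x$ and $y$ in the line graph of $G$ is as small as possible. This distance is finite because $G$ is connected. It is at least $2$, since otherwise $\{x\}$ and $\{y\}$ could be merged into one piece. Hence some edge $z\notin\{x,y\}$ is closer to each of $x$ and $y$ than they are to each other.

As $G$ is critical, adding $\{z\}$ to a minimum cover of $G-z$ gives a minimum cover of $G$. Among the minimum covers of $G$ having $z$ as a single, choose $\cQ$ so that $\cR:=\cP\cap\cQ$ is as large as possible. By the choice of $x$ and $y$, neither of them is a single of $\cQ$. Thus $\cP\setminus\cR$ contains the one-edge pieces $\{x\}$ and $\{y\}$. Its union meets all cycles of $G-\cR$, so Observation~\ref{obs:basic}(ii) gives
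$$\beta(G-\cR)\le 2|\cP\setminus\cR|-2=2|\cQ\setminus\cR|-2.$$

Take $Q_1,Q_2,w_1,w_2$ from Lemma~\ref{lem:shrink}, labeled so that $Q_1\ne\{z\}$, and let $\cQ':=\cQ\setminus\{Q_1\}$. Then $\cR\subseteq\cQ'$ and $\{z\}\in\cQ'$. The graph $G-\cQ'$ is not a forest, because $\cQ$ is minimum. Since $w_2\in Q_2\in\cQ'$, the lemma shows that it becomes a forest when $w_1$ is deleted. Therefore $G-\cQ'$ has exactly one cycle $C$.

Some piece $P\in\cP$ meets $C$, and $P\notin\cQ'$ because $C$ lies in $G-\cQ'$. Now $\cQ'\cup\{P\}$ is a minimum cover that has $z$ as a single and shares at least $|\cR|+1$ pieces with $\cP$. This contradicts the choice of $\cQ$.
\end{proof}

\section{The faces and the feedback vertex set}\label{sec:faces}

For a connected subgraph $H$ of a plane graph, let $f(H)$ be the number of faces of $H$ drawn on its own. Euler's formula says that $f(H)=\beta(H)+1$.

\begin{corollary}\label{cor:faces}
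Every plane graph $G$ has vertex-disjoint connected bridgeless subgraphs $H_1,\ldots,H_t$, where $t\ge0$ and each $H_i$ has an edge, such that
$$\fvs(G)\le\sum_{i=1}^t\left\lfloor\frac{f(H_i)}{2}\right\rfloor.$$
\end{corollary}

\begin{proof}
Since $p(G)\ge\fvs(G)$, we may choose a spanning subgraph $H$ with the fewest edges subject to $p(H)\ge\fvs(G)$. Then $H$ is critical. Let $H_1,\ldots,H_t$ be its components that have an edge. As $p$ is additive over components, each $H_i$ is critical. It has no bridge, because for a bridge $x$ every cover of $H_i-x$ is a cover of $H_i$. Finally, $\fvs(G)\le p(H)=\sum_i p(H_i)$, and $2p(H_i)\le f(H_i)$ by Theorem~\ref{thm:critical}.
\end{proof}

In both proofs below, we fix a planar embedding of $G$ and take $H_1,\ldots,H_t$ from Corollary~\ref{cor:faces}. Since $H_i$ is connected and bridgeless, each of its faces is bounded by a closed trail, and each of its edges lies on exactly two faces.

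\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every face boundary of $H_i$ contains a cycle, so $g\,f(H_i)\le 2e(H_i)$. Every edge of $H_i$ lies on a cycle and hence is not a bridge of $G$. Therefore
$$\fvs(G)\le\sum_{i=1}^t\frac{f(H_i)}{2}\le\sum_{i=1}^t\frac{e(H_i)}{g}\le\frac{e(G)-b}{g},$$
and the theorem follows because $\fvs(G)$ is an integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frustration}]
The boundaries of the bounded faces of $H_i$ form a basis of its cycle space over $\mathbb{F}_2$. By their linear independence, some $\Sigma_i\subseteq E(H_i)$ has an odd number of edges on each of them. Let $\Sigma:=\Sigma_1\cup\cdots\cup\Sigma_t$, and let $D$ be any edge cut of $G$. Since $D$ has an even number of edges on every closed trail, $\Sigma\,\Delta\,D$ has an edge on each of the $f(H_i)-1$ bounded faces of $H_i$. An edge lies on only two faces, so $\Sigma\,\Delta\,D$ contains at least $\lceil (f(H_i)-1)/2\rceil=\lfloor f(H_i)/2\rfloor$ edges of $H_i$. Summing over $i$, we obtain
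\[F_{\max}(G)\ge F(G,\Sigma)\ge\sum_{i=1}^t\left\lfloor\frac{f(H_i)}{2}\right\rfloor\ge\fvs(G).\qedhere\]
\end{proof}

\section*{Declaration of AI usage}
The proofs and the text of this note were produced by the AI model Claude.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AB1979} M.~O. Albertson and D.~M. Berman, \emph{A conjecture on planar graphs}, Graph Theory and Related Topics (J.~A. Bondy and U.~S.~R. Murty, eds.), Academic Press, 1979.

\bibitem{AMT2001} N. Alon, D. Mubayi, and R. Thomas, \emph{Large induced forests in sparse graphs}, J. Graph Theory \textbf{38} (2001), 113--123.

\bibitem{B1979} O.~V. Borodin, \emph{On acyclic colorings of planar graphs}, Discrete Math. \textbf{25} (1979), 211--236.

\bibitem{CGJ2026} W. Cames van Batenburg, J. Goedgebeur, and J. Jooken, \emph{Counterexamples to the Albertson--Berman conjecture: minimum order, connectivity and an improved ratio bound}, arXiv:2608.23260, 2026.

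\bibitem{CLW2026} S. Chen, J. Li, and Z. Wang, \emph{Frustration index of a signed planar graph and the feedback vertex set}, arXiv:2607.17983, 2026.

\bibitem{DMP2016} F. Dross, M. Montassier, and A. Pinlou, \emph{A lower bound on the order of the largest induced forest in planar graphs with high girth}, Discrete Appl. Math. \textbf{214} (2016), 99--107.

\bibitem{EJ1973} J. Edmonds and E.~L. Johnson, \emph{Matching, Euler tours and the Chinese postman}, Math. Programming \textbf{5} (1973), 88--124.

\bibitem{F1993} A. Frank, \emph{Conservative weightings and ear-decompositions of graphs}, Combinatorica \textbf{13} (1993), 65--81.

\bibitem{G1963} T. Gallai, \emph{Neuer Beweis eines Tutte'schen Satzes}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{8} (1963), 135--139.

\bibitem{J2026} H. Jung, \emph{A 15/31 counterexample family to the Albertson--Berman conjecture}, arXiv:2608.17350, 2026.

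\bibitem{KL2017} T. Kelly and C.-H. Liu, \emph{Minimum size of feedback vertex sets of planar graphs of girth at least five}, European J. Combin. \textbf{61} (2017), 138--150.

\bibitem{KK2012} Z. Kir\'aly and S. Kisfaludi-Bak, \emph{Dual-critical graphs: notes on parity constrained acyclic orientations}, EGRES Technical Report, 2012.

\bibitem{M2026} M. Makarov, \emph{A counterexample to the Albertson--Berman conjecture about induced forests in planar graphs}, arXiv:2608.13964, 2026.

\bibitem{N1981} L. Nebesk\'y, \emph{A new characterization of the maximum genus of a graph}, Czechoslovak Math. J. \textbf{31} (1981), 604--613.

\bibitem{RYZ2017} H. Ren, C. Yang, and T.-X. Zhao, \emph{A new formula for the decycling number of regular graphs}, Discrete Math. \textbf{340} (2017), 3020--3031.

\bibitem{S2003} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

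\bibitem{X1979} N.~H. Xuong, \emph{How to determine the maximum genus of a graph}, J. Combin. Theory Ser. B \textbf{26} (1979), 217--225.

\end{thebibliography}
}

\end{document}
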